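# The General Solution of Wigner's Quantization Problem for Harmonic Oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wigner quantum oscillator is a set of position and momentum operators for which the Heisenberg equations of a harmonic Hamiltonian agree with Hamilton's equations. Wigner found all solutions for one degree of freedom. For $n$ degrees of freedom particular families are known, such as the paraboson Fock spaces of $\mathfrak{osp}(1|2n)$. We construct all solutions with discrete spectrum, for arbitrary frequencies and any compact symmetry group, and give a necessary and sufficient condition for a character to occur. For the isotropic oscillator the finite-dimensional solutions with a given spectrum form a projective variety. If moreover $n\geq3$ and the ground state energy is at least $(\sqrt5-1)/2$, then $Z(z)$ is the partition function of a solution exactly when $zZ'(z)/(1+z)$ has non-negative coefficients. For every $n\ge2$ we determine all ground state energies at which this criterion holds.

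*2020 Mathematics Subject Classification:* 81S05; 81R05; 16G20; 17B10

## 1 Introduction

A mechanical system can be quantized by postulating the canonical commutation relations and deriving the equations of motion. Wigner [24] proposed to postulate the equations of motion instead, and to ask which operators satisfy them. This is a question in representation theory, with its usual three parts: classification, characters, and explicit construction. Wigner answered it in 1950 for the one-dimensional harmonic oscillator. There is one irreducible solution for each $E>0$, and it has the simple spectrum $E,E+1,E+2,\dots$.

This paper treats the same question for $H=\frac12\sum_{j=1}^n(\hat p_j^2+\omega_j^2\hat q_j^2)$, the normal form of a stable system of coupled oscillators. Put $a_j^\pm=\sqrt{\omega_j/2}\,\hat q_j\mp \mathrm i\hat p_j/\sqrt{2\omega_j}$. Heisenberg's and Hamilton's equations agree precisely when

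$$
[H,a_j^\pm]=\pm\omega_ja_j^\pm,\qquad\text{where}\qquad H=\frac12\sum_{j=1}^n\omega_j\{a_j^+,a_j^-\}.\tag{1.1}
$$

No other relation is imposed. The oscillator is called *isotropic* if all $\omega_j=1$.

The best known solutions of (1.1) are Green's parabosons [8], which generate $\mathfrak{osp}(1|2n)$ [7]. Their Fock spaces $L_n(p)$ have a Gelfand–Zetlin basis [15], and a polynomial basis due to Bisbo, De Bie and Van der Jeugt [2], whose paper was our starting point. Palev [17] began the study of (1.1) for $n>1$ in 1982, and found finite-dimensional solutions coming from $\mathfrak{sl}(1|n)$. Solutions from other basic classical Lie superalgebras are listed in [22]. Spectra and physical properties have been worked out family by family [12, 16, 19].

Each of these families is obtained by imposing triple relations much stronger than (1.1). The method therefore cannot tell what the other solutions are, or which spectra the equations of motion allow. The problem of finding all solutions is recorded as open by Palev and Stoilova [18, Section 2].

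In the present paper we solve (1.1) without such an ansatz. In Section 2 we rewrite the equations, together with covariance under a compact group $K$, as a condition on matrices attached to the edges of a weighted graph. In Section 3 all solutions with discrete spectrum are constructed, one energy level at a time (Theorem 3.1).

The harder problem is to decide which characters occur. Section 4 gives a numerical criterion in full generality (Theorem 4.4). We then show that it collapses to Hall's marriage inequalities under an explicit condition on the graph (Theorem 4.5). This covers coupled oscillators in three-dimensional space, unless the ground state energy is far below its canonical value. In Section 5 the finite-dimensional solutions of the isotropic oscillator are identified with the points of projective varieties.

Section 6 contains our sharpest result, Theorem 6.3. Let $Z(z)=\sum_{k\ge0}d_kz^{E+k}$, with $d_k\in\mathbb N_0$ and $d_0>0$. If $Z(z)=\operatorname{tr}z^H$ for a solution of the isotropic oscillator, then

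$$
\frac{zZ'(z)}{1+z}\quad\text{has non-negative coefficients.}\tag{1.2}
$$

We prove that the converse holds for all $(d_k)$ if and only if $E$ belongs to an explicit set $\Sigma_n$. For instance $\Sigma_2=\mathbb N$ and

$$
\Sigma_3=\Big\{\frac12,\frac35,\frac8{13},\frac{21}{34},\dots\Big\}\cup\Big[\frac{\sqrt5-1}2,\infty\Big).\tag{1.3}
$$

On the continuous part of $\Sigma_n$ we also find the spectra of the irreducible solutions, and show that each is shared by a continuum of them. The proof uses bases labelled by the tiles of two tilings of a half-line. Section 7 works out examples for $n=3$.

The graph representations that appear here are the locally scalar, or orthoscalar, representations of Kruglyak and Roiter [14]. For finite bipartite graphs their relation to stable quiver representations follows from the work of King [11], see also [23]. We use this theory and Schofield's results on generic subrepresentations [21]. To our knowledge the connection with (1.1) and the criteria of Theorems 4.5 and 6.3 are new.

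Two limitations should be stated. Outside the ranges of Theorems 4.5 and 6.3 our criterion is recursive rather than closed. Also, we treat rotational covariance as a group action, and do not require the angular momentum to be a polynomial in the $a_j^\pm$, as is assumed in addition in [18]. By Burnside's theorem that property is automatic when the $a_j^\pm$ act irreducibly on a finite-dimensional space.

The recurring notation is collected below.

| Symbol | Meaning |
|---|---|
| $W_E$ | Eigenspace of $H$ with energy $E$ |
| $V_\omega$ | Span of the standard basis vectors $\mathbf e_j\in\mathbb C^n$ with $\omega_j=\omega$ |
| $\Gamma_d$ | Weighted graph of the character $d$ |
| $w_v$, $m_{uv}$ | Weight of the vertex $v$, number of edges between $u$ and $v$ |
| $M_v$, $A_e$ | Multiplicity space at $v$, matrix on the oriented edge $e$ |
| $w(U)$, $\partial U$ | Weight and neighbourhood of a graded subspace $U$ |
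| $\beta\hookrightarrow\alpha$ | Every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$ |
| $E_k$, $t_k$ | The energy $E+k$, the coefficient of $z^{E+k}$ in (1.2) |
| $\rho$, $\rho_m$, $\Sigma_n$ | Numbers and set defined in (6.2) and (6.3) |

## 2 Wigner oscillators and weighted graphs

Fix $\omega_1,\dots,\omega_n>0$. Fix also a compact group $K$, possibly trivial, acting unitarily on $\mathbb C^n$ and preserving each $V_\omega$.

**Definition 2.1.** A *solution* is an algebraic orthogonal direct sum $W=\bigoplus_{E>0}W_E$ of Hilbert spaces carrying unitary representations of $K$, with mutually adjoint operators $a_j^\pm$ on $W$, such that

- (1.1) holds and $H$ acts on $W_E$ as the scalar $E$;
- the map $\mathbb C^n\otimes W\to W$, $\mathbf e_j\otimes\psi\mapsto a_j^+\psi$, is $K$-equivariant.

Solutions are considered up to $K$-equivariant unitary equivalence. A non-zero solution is *irreducible* if it is not an orthogonal sum of two non-zero solutions.

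The restriction $E>0$ is harmless, since $H\geq0$ and a vector of energy zero is annihilated by all $a_j^\pm$. As an example, $L_n(p)$ is a solution of the isotropic oscillator with $K=\mathrm U(n)$ and ground state energy $np/2$.

Let $V_\pi$ run over the irreducible representations of $K$. By a *character* we mean a family of non-negative integers $d_v$, indexed by pairs $v=(E,\pi)$, whose support is countable and contains finitely many pairs for each $E$. A solution has character $d$ if $V_\pi$ occurs $d_{(E,\pi)}$ times in $W_E$.

**Definition 2.2.** The vertices of the graph $\Gamma_d$ are the pairs $v=(E,\pi)$ with $d_v>0$. The *weight* of $v$ is $w_v=E\dim V_\pi$. For each frequency $\omega$, the vertices $u=(E,\pi)$ and $v=(E+\omega,\pi')$ are joined by

$$
m_{uv}=m_{vu}=\dim\operatorname{Hom}_K(V_\omega\otimes V_\pi,V_{\pi'})
$$

edges. We write $u\sim v$ if $m_{uv}>0$.

This graph is locally finite and has no loops. For the isotropic oscillator with trivial $K$ it is a union of paths with $n$-fold edges.

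**Definition 2.3.** Put $M_v=\mathbb C^{d_v}$. A *system* $A$ assigns to each oriented edge $e\colon u\to v$ a linear map $A_e\colon M_u\to M_v$, such that $A_{\bar e}=A_e^*$ for the reversed edge $\bar e$. It is *orthoscalar* if

$$
\sum_{e\text{ starting at }u}A_e^*A_e=w_u\cdot 1\qquad\text{for all }u.\tag{2.1}
$$

For $g\in\prod_v\mathrm{GL}(M_v)$ put $(gA)_e=g_vA_eg_u^*$. We call $gA$ *congruent* to $A$, and *unitarily equivalent* to $A$ if all $g_v$ are unitary.

**Proposition 2.4.** *Solutions with character $d$ correspond bijectively to unitary equivalence classes of orthoscalar systems on $\Gamma_d$. The correspondence respects orthogonal direct sums.*

*Proof.* Write $W=\bigoplus_{v=(E,\pi)}M_v\otimes V_\pi$. Label the edges from $(E,\pi)$ to $(E+\omega,\pi')$ by a basis $C^e$ of $\operatorname{Hom}_K(V_\omega\otimes V_\pi,V_{\pi'})$ which is orthonormal for the trace form. Put $C^e_j\psi=C^e(\mathbf e_j\otimes\psi)$ if $\omega_j=\omega$, and $C^e_j=0$ otherwise. The covariant families of operators with $a_j^+W_E\subset W_{E+\omega_j}$ are exactly

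$$
a_j^+=\sqrt{2/\omega_j}\ \sum_eA_e\otimes C_j^e,
$$

where $e$ runs over the edges oriented towards higher energy and the $A_e$ are uniquely determined.

Schur's lemma and a comparison of traces give

$$
\sum_j(C_j^e)^*C_j^{e'}=\frac{\delta_{ee'}}{\dim V_\pi},\qquad\sum_jC_j^e(C_j^{e'})^*=\frac{\delta_{ee'}}{\dim V_{\pi'}},
$$

for edges with a common target and a common source respectively. Hence $\frac12\sum_j\omega_j\{a_j^+,a_j^-\}$ preserves $M_u\otimes V_\pi$, and acts there as the left side of (2.1) divided by $\dim V_\pi$. It equals $E$ exactly when (2.1) holds, and then the commutation relations in (1.1) hold as well. Finally, the equivariant operators preserving each $W_E$ are those of the form $\bigoplus_v g_v\otimes1$. This gives the statements on equivalence and direct sums. ∎

## 3 Construction of all solutions

In this section multiplicities may be infinite. The construction is of the kind used for interacting Fock spaces [1].

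Let $\mathcal E\subset(0,\infty)$ have finitely many points in each bounded interval and satisfy $\mathcal E+\omega_j\subset\mathcal E$ for all $j$. Any set of energies without accumulation points in $\mathbb R$ lies in such a set. In the isotropic case every solution is a direct sum of solutions with energies in sets $E+\mathbb N_0$.

Put $W_E=0$ for $E\notin\mathcal E$. We run through $E\in\mathcal E$ in increasing order, and define a space $W_E$ and operators $R_{E,\omega}$ on it, one for each distinct frequency. Consider the $K$-module

$$
D_E=\bigoplus_\omega V_\omega\otimes W_{E-\omega},\qquad\text{with the maps}\quad\iota_j\psi=\mathbf e_j\otimes\psi\quad(\psi\in W_{E-\omega_j}).
$$

We make three choices, in which all operators are to be $K$-equivariant.

1. Choose an operator $G_E$ on $D_E$ with $0\le G_E\le2E$ and $\sum_{j:\,\omega_j=\omega}\iota_j^*G_E\iota_j=R_{E-\omega,\omega}$ for all $\omega$.
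2. Choose a unitary $K$-module $N_E$, possibly zero, and put $W_E=\overline{\operatorname{ran}G_E}\oplus N_E$.
3. Choose operators $R_{E,\omega}\geq0$ on $W_E$ with $\sum_\omega R_{E,\omega}=2E-(G_E\oplus0)$.

The first choice is always possible. Indeed $R_{E-\omega,\omega}\le2E$, so one may take $G_E=\bigoplus_\omega(1\otimes R_{E-\omega,\omega})/\dim V_\omega$. In the isotropic case the third step involves no choice. The creation operators are defined by

$$
a_j^+\psi=\omega_j^{-1/2}\,G_E^{1/2}\iota_j\psi,\qquad\psi\in W_{E-\omega_j}.\tag{3.1}
$$

**Theorem 3.1.** *Formula (3.1) defines a solution, and every solution with energies in $\mathcal E$ is obtained in this way. Two sequences of choices give equivalent solutions if and only if there are equivariant unitaries $N_E\to N_E'$ such that the successively induced unitaries $D_E\to D_E'$ carry $G_E$ to $G'_E$.*

*Proof.* For bounded maps $a_j^+\colon W_{E-\omega_j}\to W_E$ define $T_E\colon D_E\to W_E$ by $T_E\iota_j=\sqrt{\omega_j}\,a_j^+$. These maps form a solution precisely when the $T_E$ are equivariant and

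$$
T_ET_E^*+\sum_j\iota_j^*\,T_{E+\omega_j}^*T_{E+\omega_j}\,\iota_j=2E\quad\text{on }W_E.\tag{3.2}
$$

In the construction $T_E^*T_E=G_E$ and $T_ET_E^*=G_E\oplus0$, so (3.2) follows from steps 1 and 3.

Conversely, in any solution $\omega_j\|a_j^+\psi\|^2\le2E\|\psi\|^2$ on $W_E$, so the $T_E$ are bounded. Put $G_E=T_E^*T_E$ and $N_E=\ker T_E^*$. The polar decomposition identifies $W_E$ equivariantly with $\overline{\operatorname{ran}G_E}\oplus N_E$, and $T_E$ with $G_E^{1/2}$. Define $R_{E,\omega}$ by the equation in step 1. Then (3.2) gives step 3 and the bound $G_E\le2E$.

An equivalence $\varphi$ of two solutions satisfies $\varphi T_E=T'_E(1\otimes\varphi)$. So it maps $N_E$ onto $N'_E$, and $1\otimes\varphi$ intertwines $G_E^{1/2}$ with $G_E'^{1/2}$. It follows that $\varphi$ agrees with $1\otimes\varphi$ on $\overline{\operatorname{ran}G_E}$. Thus $\varphi$ is induced by its restrictions to the $N_E$. The converse is clear from (3.1). ∎

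The sum of the $N_E$ is the common kernel of the $a_j^-$. Suppose that it is one-dimensional, as in a Fock space. Then the solution is irreducible, because every non-zero summand has a lowest energy vector. In this case different sequences $(G_E)$ give inequivalent solutions.

## 4 Characters of solutions

Theorem 3.1 does not say which multiplicities can occur, since these depend on the ranks of the $G_E$. The goal of this section is to answer that question. We only use that the graph is countable, locally finite and without loops, and that its weights are positive.

A *graded subspace* is a finite-dimensional space $U=\bigoplus_vU_v$ with $U_v\subset M_v$. Given a system $A$, define a number $w(U)$ and a graded subspace $\partial U$ by

$$
w(U)=\sum_vw_v\dim U_v,\qquad(\partial U)_v=\sum_{u}\ \sum_{e\colon u\to v}A_eU_u.
$$

**Definition 4.1.** A system satisfies the *Hall condition* if $w(U)\le w(\partial U)$ for all graded subspaces $U$.

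From now on, norms of matrices are Hilbert–Schmidt norms.

**Lemma 4.2.** *An orthoscalar system satisfies the Hall condition. If $w(U)=w(\partial U)$, then $\partial\partial U\subset U$.*

*Proof.* Let $P$ and $P'$ be the orthogonal projections onto $U$ and $\partial U$. By (2.1),

$$
w(U)=\sum_e\|A_eP\|^2=\sum_e\|P'A_eP\|^2\le\sum_e\|P'A_e\|^2=\sum_e\|A_{\bar e}P'\|^2=w(\partial U).
$$

Equality means that $(1-P)A_{\bar e}P'=0$ for all $e$. ∎

For finite bipartite graphs the following converse is a form of King's theorem [11, Section 6]. We need infinite graphs, odd cycles and real weights, so we include a proof. It minimizes a Kempf–Ness functional, as in operator scaling [5, 6, 9].

**Proposition 4.3.** *If $A$ satisfies the Hall condition, then some sequence of systems congruent to $A$ converges, on every edge, to an orthoscalar system.*

*Proof.* Fix a finite set $S$ of vertices. For $g$ with $g_v=1$ outside $S$ put

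$$
F_A(g)=\frac12\sum_e\|(gA)_e\|^2-\sum_{v\in S}w_v\log\det(g_v^*g_v),
$$

where $e$ runs over the oriented edges with an end in $S$. We first bound $F_A$ from below.

Choose orthonormal bases of the $M_v$, for $v$ in $S$ or adjacent to $S$. Call the basis vectors $\xi_i$, and let $w_i$ be the weight of the vertex over which $\xi_i$ lies. Let $\alpha_{ij}=\alpha_{ji}$ be the sum of $|\langle\xi_j,A_e\xi_i\rangle|^2$ over those of the above edges that lead from the vertex of $\xi_i$ to that of $\xi_j$. Apply the Hall condition to spans of basis vectors. For sufficiently small $c>0$ it gives

$$
\sum_{i\in I}w_i\ \le\sum_{j:\ \alpha_{ij}>c\text{ for some }i\in I}w_j\qquad\text{for all sets $I$ of indices over }S.\tag{4.1}
$$

For fixed $c$ this is an open condition on the bases, and it becomes weaker as $c$ decreases. The space of bases is compact, so one $c>0$ works for all of them.

Given $g$, choose the bases so that $g^*g\,\xi_i=\exp(x_i)\xi_i$. Then $x_i=0$ outside $S$, and

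$$
F_A(g)=\frac12\sum_{i,j}\alpha_{ij}\exp(x_i+x_j)-\sum_iw_ix_i.
$$

Let $\mu\ge0$ be the least non-negative number such that $x_i+x_j\le\mu$ whenever $\alpha_{ij}>c$. For $s\geq0$, the set $I=\{i: x_i>\mu+s\}$ lies over $S$, and (4.1) yields

$$
\sum_{x_i>\mu+s}w_i\le\sum_{x_j<-s}w_j.
$$

Integration over $s$ gives $\sum_iw_i\max(x_i-\mu,0)\le\sum_iw_i\max(-x_i,0)$. With $C=\sum_{v\in S}w_vd_v$ we conclude that

$$
\sum_iw_ix_i\le C\mu,\qquad F_A(g)\geq c(\exp\mu-1)-C\mu.\tag{4.2}
$$

So $F_A$ is bounded below.

Let $g$ run through a minimizing sequence. By (4.2), $\mu$ stays bounded, and then so does $\sum_e\|(gA)_e\|^2$. Along a subsequence $gA$ therefore converges to a system $A'$. For fixed $h$ we have

$$
F_{gA}(h)-F_{gA}(1)=F_A(hg)-F_A(g),
$$

and in the limit this gives $F_{A'}(h)\geq F_{A'}(1)$. Take $u\in S$ and $h_u=\exp(sB)$ with $B$ Hermitian, and $h_v=1$ elsewhere. The vanishing of the derivative at $s=0$, for all $B$, says that $A'$ satisfies (2.1) at $u$.

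Finally let $S$ increase to the whole vertex set. Once $u\in S$, each edge at $u$ has $\|A'_e\|^2\le w_ud_u$. A diagonal argument gives an orthoscalar system in the closure of the congruence class of $A$. ∎

To make this numerical, let $Q$ be the quiver with two vertices $v',v''$ for each vertex $v$, and an arrow $u'\to v''$ for each oriented edge $u\to v$. Its dimension vectors are pairs $(r,s)$, and its Euler form is

$$
\langle(r,s),(\bar r,\bar s)\rangle=\sum_v(r_v\bar r_v+s_v\bar s_v)-\sum_{u,v}m_{uv}r_u\bar s_v.
$$

A representation of $Q$ of dimension $(d,d)$ is a family $(A_e)$ with no adjointness condition. Its finite-dimensional subrepresentations are the pairs $(U,U')$ of graded subspaces with $\partial U\subset U'$.

For finitely supported $\beta\le\alpha$, write $\beta\hookrightarrow\alpha$ if every representation of dimension $\alpha$ has a subrepresentation of dimension $\beta$. This involves only finitely many arrows. By Schofield [21, Section 3 and Theorem 5.4], the representations having such a subrepresentation form a Zariski closed set, and

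$$
\beta\hookrightarrow\alpha\iff\langle\beta',\alpha-\beta\rangle\geq0\ \text{ for all }\beta'\hookrightarrow\beta.\tag{4.3}
$$

This is a finite recursion. In particular, $\beta\hookrightarrow\alpha$ implies $\langle\beta,\alpha-\beta\rangle\ge0$.

Call a system *generic* if $(\dim U,\dim\partial U)\hookrightarrow(d,d)$ for every graded subspace $U$. Generic systems exist. Indeed, the systems are the fixed points of the antilinear involution $(A_e)\mapsto(A_{\bar e}^*)$. So a proper Zariski closed set, defined in finitely many coordinates, meets them in a nowhere dense set. Only countably many such sets have to be avoided, and Baire's theorem applies.

**Theorem 4.4.** *There is a solution with character $d$ if and only if*

$$
\sum_vw_vr_v\le\sum_vw_vs_v\qquad\text{whenever }(r,s)\hookrightarrow(d,d).
$$

*Proof.* An orthoscalar system has a subrepresentation of each such dimension, so the inequalities follow from Lemma 4.2. Conversely, the inequalities imply the Hall condition for a generic system. Now apply Propositions 4.3 and 2.4. ∎

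We next show that the recursion disappears when there are enough parallel edges. For a set $T$ of vertices, let $\partial T$ be the set of vertices adjacent to an element of $T$. A related use of Schofield's inequality, for two vertices, appears in Reineke's work on dimension expanders [20].

**Theorem 4.5.** *Suppose that all adjacent vertices of $\Gamma_d$ satisfy*

$$
m_{uv}\geq\frac{w_u}{w_v}+\frac{w_v}{w_u}.\tag{4.4}
$$

*Then there is a solution with character $d$ if and only if*

$$
\sum_{v\in T}w_vd_v\le\sum_{v\in\partial T}w_vd_v\qquad\text{for every finite set $T$ of vertices.}\tag{4.5}
$$

*Proof.* Necessity is Lemma 4.2 for $U=\bigoplus_{v\in T}M_v$. For sufficiency it is enough to show that a generic system satisfies the Hall condition.

Suppose that $\delta(U)=w(U)-w(\partial U)$ is positive for some $U$ supported in a finite set $S$. Among the graded subspaces supported in $S$ that maximize $\delta$, choose $U$ of least dimension. Put $r=\dim U$, $s=\dim\partial U$, $\bar r=d-r$ and $\bar s=d-s$. Since the system is generic,

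$$
\sum_ur_u\bar r_u+\sum_vs_v\bar s_v\geq\sum_{u,v}m_{uv}r_u\bar s_v.\tag{4.6}
$$

For $u\in S$, enlarge $U_u$ to $M_u$. This raises $w(U)$ by $w_u\bar r_u$, and raises $w(\partial U)$ by at most $\sum_{v\sim u}w_v\bar s_v$. By maximality,

$$
w_u\bar r_u\le\sum_{v\sim u}w_v\bar s_v.\tag{4.7}
$$

Next, for any $v$, replace $U_u$ by zero for all $u\sim v$. This lowers $w(U)$ by $\sum_{u\sim v}w_ur_u$, and lowers $w(\partial U)$ by at least $w_vs_v$. Hence

$$
w_vs_v\le\sum_{u\sim v}w_ur_u.\tag{4.8}
$$

Since $U$ has least dimension, (4.8) is strict whenever its right side is non-zero.

Multiply (4.7) by $r_u/w_u$ and (4.8) by $\bar s_v/w_v$, and add. We obtain

$$
\sum_ur_u\bar r_u+\sum_vs_v\bar s_v\le\sum_{(u,v):\,u\sim v}\Big(\frac{w_v}{w_u}+\frac{w_u}{w_v}\Big)r_u\bar s_v,
$$

with strict inequality if some term on the right is non-zero. Comparison with (4.4) and (4.6) shows that $r_u\bar s_v=0$ for all $u\sim v$. So if $T$ is the support of $U$, then $\partial U=\bigoplus_{v\in\partial T}M_v$. Now (4.5) gives $\delta(U)\le0$, a contradiction. ∎

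**Corollary 4.6.** *The inequalities (4.5) are necessary and sufficient in each of the following cases.*

(a) *$K$ is trivial, each frequency occurs at least three times, and all energies are at least $\frac{\sqrt5-1}2\max_j\omega_j$.*

(b) *The oscillator is isotropic, $n=3N$ with $N\geq4$, $K=\mathrm{SU}(2)$ acts by rotating $N$ vectors, and all energies are at least $\frac32(1+\sqrt3)$.*

*Proof.* In (a), adjacent vertices have $m_{uv}\geq3$ and weight ratio at most $(3+\sqrt5)/2$. In (b), they have $m_{uv}=N$, and their weight ratio is at most $3(E+1)/E\le2+\sqrt3$, where $E$ is the lower energy. In both cases (4.4) holds. ∎

Case (a) applies to any number of particles in $\mathbb R^3$ with a rotation invariant, positive definite quadratic potential. In case (b) the angular momentum content of every level is prescribed as well. Both energy bounds lie below the canonical ground state energy $\frac12\sum_j\omega_j$.

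## 5 Moduli of finite-dimensional solutions

In this section the graph is finite and bipartite, with parts $X$ and $Y$. The graph $\Gamma_d$ is bipartite for the isotropic oscillator, and more generally when the distinct frequencies are linearly independent over $\mathbb Q$.

Orient all edges from $X$ to $Y$. A system is then the same as a representation of the resulting quiver, and congruence is isomorphism. Put

$$
\theta(r)=\sum_{v\in Y}w_vr_v-\sum_{v\in X}w_vr_v.
$$

A representation with $\theta(d)=0$ is *semistable* if $\theta\geq0$ on its subrepresentations. It is *stable* if $\theta>0$ on the proper non-zero ones, and *polystable* if it is a direct sum of stable representations.

**Lemma 5.1.** *A system satisfies the Hall condition if and only if it is semistable.*

*Proof.* Let $M_X$ and $M_Y$ be the sums of the $M_v$ over $X$ and $Y$. The Hall condition for these two spaces gives $\theta(d)=0$. For $U\subset M_X$ it is then equivalent to semistability. For $U\subset M_Y$, the orthogonal complements of $\partial U$ in $M_X$ and of $U$ in $M_Y$ form a subrepresentation, on which $\theta$ equals $w(\partial U)-w(U)$. A general $U$ is a sum of subspaces of these two kinds. ∎

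**Theorem 5.2.** *Orthoscalar systems, up to unitary equivalence, correspond bijectively to polystable representations, up to isomorphism. The irreducible ones correspond to the stable ones.*

*Consequently, if $\Gamma_d$ is finite and bipartite, the solutions with character $d$ are the points of an irreducible normal projective variety, provided there are any. The irreducible solutions form a smooth open subset, which is empty or has complex dimension*

$$
1-\sum_vd_v^2+\sum_{u\in X,\,v\in Y}m_{uv}d_ud_v.\tag{5.1}
$$

*Proof.* An orthoscalar system is semistable by Lemmas 4.2 and 5.1. By the equality case of Lemma 4.2, its subrepresentations with $\theta=0$ are exactly its orthogonal summands. Hence it is polystable, and it is irreducible precisely when it is stable.

Let $A$ be stable. By Proposition 4.3 the closure of its isomorphism class contains an orthoscalar system $A'$. Upper semicontinuity of $\dim\operatorname{Hom}$ gives a non-zero morphism $A\to A'$. The values of $\theta$ on its kernel and image are non-negative and have sum zero. Stability forces the kernel to vanish, so $A\cong A'$. Taking direct sums proves surjectivity.

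Suppose that $A$ and $gA$ are both orthoscalar. By polar decomposition we may assume that $g$ is positive. Use the notation from the proof of Proposition 4.3, with $S$ the whole vertex set. The diagonal entries of (2.1) give $\sum_j\alpha_{ij}=w_i=\sum_j\alpha_{ij}\exp(x_i+x_j)$. Multiplying by $x_i$, summing and using the symmetry of $\alpha$, we get

$$
\sum_{i,j}\alpha_{ij}\,(x_i+x_j)\big(\exp(x_i+x_j)-1\big)=0.
$$

Each term is non-negative. So $x_i+x_j=0$ whenever $\alpha_{ij}\ne0$, which means that $gA=A$. This proves injectivity.

The stability notions depend only on the signs of $\theta$ on the finitely many integer vectors $0\le r\le d$. We may therefore replace $\theta$ by an integral linear form. The polystable representations are then the points of King's moduli space, which has the stated properties for a quiver without oriented cycles [11, Sections 4 and 5]. ∎

## 6 Tile bases and spectra of the isotropic oscillator

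In this section $n\ge2$, all $\omega_j=1$ and $K$ is trivial. Since a solution splits according to the energy modulo $1$, we consider energies $E_k=E+k$ with multiplicities $d_k\in\mathbb N_0$, where $d_0>0$. We write $W_k$ for the $k$-th level. Define $t_{-1}=0$ and

$$
t_k=\sum_{i=0}^k(-1)^{k-i}E_id_i,\qquad\text{so that}\qquad t_{k-1}+t_k=E_kd_k.\tag{6.1}
$$

These are the coefficients in (1.2).

Let $f_0=0$, $f_1=1$ and $f_{m+1}=nf_m-f_{m-1}$, and put

$$
\rho_m=\frac{f_{m+1}}{f_m},\qquad\rho=\frac{n+\sqrt{n^2-4}}2.\tag{6.2}
$$

Thus $\rho_0=\infty$, $\rho_1=n$, and $\rho_m$ decreases to $\rho$. Define

$$
\Sigma_n=\Big\{E>0:\ \frac{E+1}E\in(1,\rho]\cup\{\rho_1,\rho_2,\dots\}\Big\}.\tag{6.3}
$$

We begin with an explicit construction. It is related to the north-west corner rule for transportation problems and to spectral tetris [4].

Assume that all $t_k\ge0$, and put $\sigma_{-2}=\sigma_{-1}=0$ and $\sigma_k=t_0+\dots+t_k$. The interval $[\sigma_{k-2},\sigma_k]$ has length $E_kd_k$. Cut it into $d_k$ closed intervals of length $E_k$, the *tiles of level $k$*. The tiles of even level and those of odd level form two tilings of the same interval, with endpoints $0$ and $\sigma_\infty=\sum_kt_k\le\infty$. Distinct tiles which overlap in positive length have consecutive levels. Hence the numbers $\gamma(I,J)=|I\cap J|$ satisfy

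$$
\sum_{J\text{ of level }k\pm1}\gamma(I,J)=E_k\qquad\text{for every tile $I$ of level }k.\tag{6.4}
$$

Let $\mathcal B_k$ be the bipartite graph which joins a tile $I$ of level $k$ to a tile $J$ of level $k+1$ when $\gamma(I,J)>0$. If its degrees are at most $n$, then by König's theorem its edges can be coloured by $1,\dots,n$ so that edges sharing a vertex have different colours. Take an orthonormal basis $|I\rangle$ labelled by the tiles. For $I$ of level $k$, set

$$
a_j^+|I\rangle=\begin{cases}\sqrt{2\gamma(I,J)}\;|J\rangle&\text{if $IJ$ is an edge of $\mathcal B_k$ of colour }j,\\0&\text{if there is no such edge.}\end{cases}\tag{6.5}
$$

**Proposition 6.1.** *Suppose that all $t_k\geq0$. If $E\in\mathbb N$, or if $n\ge3$ and $E\geq1/(n-2)$, then all $\mathcal B_k$ have degrees at most $n$, and (6.5) defines a solution with multiplicities $d_k$.*

*Proof.* A tile of level $k$ overlaps at most two of the longer tiles of level $k+1$. A tile of level $k+1$ overlaps at most $1+\lceil E_{k+1}/E_k\rceil$ tiles of level $k$, and this is at most $n$ when $E\geq1/(n-2)$. If $E\in\mathbb N$, all endpoints are integers. The interior of a tile of length $E_k+1$ then contains at most one endpoint of level $k$, so the degrees are at most two.

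The edges of one colour in $\mathcal B_k$ form a matching. Therefore $a_j^+a_j^-$ and $a_j^-a_j^+$ are diagonal, and (6.4) says that $H|I\rangle=E_k|I\rangle$. ∎

For $n\ge3$ and $k\geq1$ the degrees of $\mathcal B_k$ are always at most three. So only the maps $W_0\to W_1$ can cause difficulty. They enter $H$ only through $\sum_j a_j^-a_j^+$ on $W_0$ and $\sum_ja_j^+a_j^-$ on $W_1$, and the next lemma supplies substitutes for them. We use the terminology of Appendix A.

**Lemma 6.2.** *Let $n\geq3$, $E\in\Sigma_n$ and $a\in\mathbb N$. Write $Ea=E_1b+y$ with $b\in\mathbb N_0$ and $0\le y<E_1$.*

(a) *There are maps $A_1,\dots,A_n\colon\mathbb C^a\to\mathbb C^{b+1}$ with $\sum_jA_j^*A_j=E$ and $\sum_jA_jA_j^*=\operatorname{diag}(E_1,\dots,E_1,y)$.*

(b) *If $E_1/E\le\rho$ and $y>0$, they can be chosen to form an indecomposable Kronecker representation.*

(c) *If $E_1/E\le\rho$ and $y=0$, there are arbitrarily small $\varepsilon>0$ for which an indecomposable one exists with $\sum_jA_j^*A_j=E$ and $\sum_jA_jA_j^*=\operatorname{diag}(E_1,\dots,E_1,E_1-\varepsilon,\varepsilon)$.*

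*Proof.* Put $x=E_1/E$. Note that $1\le a/(b+1)<x\le a/b$. Consider a graph with a central vertex of dimension $b+1$ and weight $E_1$, which forms the part $Y$. Join it by $n$ edges to a vertex of dimension $a$ and weight $E$, and by one edge to a vertex $*$ of dimension $1$ and weight $E_1-y$. Then $\theta(d)=0$. A system consists of maps $A_j$ and a vector $\xi\in\mathbb C^{b+1}$. It is orthoscalar when

$$
\sum_jA_j^*A_j=E,\qquad\sum_jA_jA_j^*+\xi\xi^*=E_1,\qquad\|\xi\|^2=E_1-y.
$$

In a suitable orthonormal basis these are the equations in (a).

Fix $\xi\ne0$. Choose $A$ so that both $A$ and the induced representation $\bar A\colon\mathbb C^a\to\mathbb C^{b+1}/\mathbb C\xi$ are generic. A subrepresentation which vanishes at $*$ is a subrepresentation of $A$. If non-zero, it has slope at most $x$ by Lemma A.2, so $\theta\geq0$ on it. If a subrepresentation does not vanish at $*$, the corresponding quotient is a quotient of $\bar A$. If non-zero, this quotient has slope at least $x$ by Lemma A.2, so again $\theta\geq0$. The system is therefore semistable, and (a) follows from Lemma 5.1 and Proposition 4.3.

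Now let $x\le\rho$. By the last statement of Lemma A.2, there is no proper non-zero subrepresentation with $\theta=0$ if $y>0$. If $y=0$ there is exactly one, consisting of the line at $*$ and $\mathbb C\xi$. Moreover $A$ is indecomposable, since it is stable as a Kronecker representation. For $y>0$, Theorem 5.2 gives an orthoscalar system isomorphic to $(A,\xi)$, which proves (b).

For $y=0$, attach to the centre one more vertex $*'$ of dimension $1$, with a vector $\xi'\notin\mathbb C\xi$. Give $*$ and $*'$ the weights $E_1-\eta$ and $\eta$. This changes $\theta(r)$ by $\eta(r_*-r_{*'})$, so strict inequalities persist for small $\eta>0$. Consider a proper non-zero subrepresentation on which the old $\theta$ vanishes. Its central space is $\mathbb C\xi$ or $\mathbb C^{b+1}$, and in both cases $r_*=1$ and $r_{*'}=0$. Thus the new system is stable.

In an isomorphic orthoscalar system, $E_1-\sum_jA_jA_j^*=\xi\xi^*+\xi'\xi'^*$ has rank two and trace $E_1$, and its largest eigenvalue is at least $E_1-\eta$. Its non-zero eigenvalues are therefore $E_1-\varepsilon$ and $\varepsilon$, with $0<\varepsilon\le\eta$. This proves (c). ∎

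We can now determine the spectra. Put $\kappa=\sup\{k:d_k>0\}\le\infty$.

**Theorem 6.3.** *Let $n\geq2$ and $E>0$.*

(a) *The multiplicities of any solution satisfy $t_k\geq0$ for all $k$.*

(b) *Every sequence $(d_k)$ with all $t_k\ge0$ occurs for some solution if and only if $E\in\Sigma_n$.*

(c) *Let $n\geq3$ and $E\geq1/(\rho-1)$. Then $(d_k)$ occurs for an irreducible solution if and only if all $t_k\geq0$ and $t_k>0$ for $0\le k<\kappa$. In that case it occurs for a continuum of inequivalent irreducible solutions.*

*Proof.* (a) Taking the trace of $H$ on each $W_k$ and comparing with (6.1) gives

$$
t_k=\frac12\sum_j\big\|a_j^+|_{W_k}\big\|^2\ge0.\tag{6.6}
$$

(b) Let $E\in\Sigma_n$. For $n=2$ we have $\Sigma_2=\mathbb N$, and Proposition 6.1 applies. For $n\geq3$, use (6.5) on the levels $k\ge1$. The lengths $|J\cap[0,\sigma_0]|$ for the successive tiles $J$ of level $1$ are $E_1,\dots,E_1,y,0,\dots$, with $b$ and $y$ as in Lemma 6.2 for $a=d_0$. Put $a_j^+=\sqrt2A_j$ on $W_0$, with the maps of Lemma 6.2(a), omitting their last row if $y=0$. By (6.4) this is a solution.

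Conversely let $E\notin\Sigma_n$. Then $x=E_1/E$ satisfies $\rho_{m+1}<x<\rho_m$ for some $m\geq0$. Choose $a,b\in\mathbb N$ with $\rho_{m+1}<a/b\le x$, and let $d_0=a$ and $d_k=b$ for $k\geq1$. Induction gives $0\le t_k\le E_kb$ for $k\ge1$.

Suppose that a solution exists. By Lemma 4.2, all non-zero subrepresentations of the Kronecker representation $a_j^+\colon W_0\to W_1$ have slope at most $x$. One of maximal slope is semistable, and its slope lies in $[a/b,x]$. This contradicts Lemma A.1.

(c) If $t_k=0$, then $W_0\oplus\dots\oplus W_k$ is a summand by (6.6). So the condition is necessary. Assume that it holds. Then $\kappa\geq1$, and $t_k=0$ for $k\geq\kappa$ by (6.1).

If $\kappa=1$, then $d_0/d_1=E_1/E\le\rho$, and the generic Kronecker representation is stable by Lemma A.2. Theorem 5.2 gives a family of irreducible solutions of dimension $1-d_0^2-d_1^2+nd_0d_1\geq2$.

Let $\kappa\ge2$. We first modify $\gamma$ so that the graph of overlaps becomes connected. Call a point of $[\sigma_0,\sigma_\infty)$ a *break* if it is an endpoint in both tilings. At a break, let $I,J$ be the even and odd tiles on its left, and $I',J'$ those on its right. If the break lies in $(\sigma_{k-1},\sigma_k)$, both pairs have levels $\{k,k+1\}$. If it equals $\sigma_k$, they have levels $\{k,k+1\}$ and $\{k+1,k+2\}$. In either case $I,J'$ have consecutive levels, and so do $I',J$.

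At each break choose $\varepsilon>0$ smaller than half of both $|I\cap J|$ and $|I'\cap J'|$. Subtract $\varepsilon$ from $\gamma(I,J)$ and $\gamma(I',J')$, and put $\gamma(I,J')=\gamma(I',J)=\varepsilon$. This preserves (6.4) and removes no edge.

Tiles joined by an edge still intersect as closed intervals. For $k\geq1$ we have $E_k<E_{k+1}<2E_k$. So a closed tile of level $k$ meets at most two of level $k+1$, and one of level $k+1$ meets at most three of level $k$. Hence (6.5) can be used on the levels $k\geq1$ with the new $\gamma$.

The point $\sigma_0$ is a break exactly when $y=0$. If $y>0$, define $a_j^+=\sqrt2A_j$ on $W_0$ by Lemma 6.2(b). If $y=0$, use Lemma 6.2(c), and take the $\varepsilon$ at $\sigma_0$ to be one provided there. In both cases we obtain a solution.

To prove irreducibility, let $J_*$ be the tile of level $1$ containing the points just to the right of $\sigma_0$. Then $|J_*\rangle$ is an eigenvector of $\frac12\sum_ja_j^+a_j^-$ on $W_1$, for the simple eigenvalue $y$ or $\varepsilon$. In any orthogonal decomposition of the solution it therefore lies in one summand $W'$.

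Since $(A_j)$ is indecomposable, $W'$ contains $W_0$ and the first $b+1$ tiles of level $1$. Now move to the right from $\sigma_0$. Two successive overlaps either share a tile, or are separated by a break and joined by its new edges. By (6.5), $W'$ contains all remaining tiles. Thus $W'=W$.

Finally, replace $a_j^+$ on $W_1$ only by $\sum_ih_{ij}a_i^+$, where $h\in\mathrm U(n)$, and change the adjoints accordingly. This preserves $H$ and irreducibility. The Gram matrix of the vectors $a_j^+|J_*\rangle$ is an invariant of the solution, and it is replaced by its conjugate under $h$. Its rank is one or two, so it is not scalar and has a continuum of conjugates. ∎

Part (b) also shows that the bound (4.4) cannot be lowered for $m_{uv}=n\geq3$, because the complement of $\Sigma_n$ accumulates at $1/(\rho-1)$. Parameter sets consisting of a discrete series and an interval are familiar from the theory of sums of projections [13].

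## 7 Example: the case $n=3$

For the three-dimensional isotropic oscillator we have $f_1,f_2,\ldots=1,3,8,21,55,\dots$, which gives (1.3). Let $E\geq(\sqrt5-1)/2$. Any non-decreasing sequence of positive integers has all $t_k>0$, so it is the sequence of degeneracies of an irreducible solution, however fast it grows. By (6.6) and Theorem 6.3(c), the spectrum of every paraboson Fock space $L_{n'}(p)$ with $n'\geq2$ is also that of an irreducible three-dimensional solution.

Next take $E=\frac32$ and $d=(1,3,3,1)$. This is the spectrum of Palev's $\mathfrak{sl}(1|3)$ oscillator of order $3$ [17, 18]. Here $(t_0,t_1,t_2,t_3)=(\frac32,6,\frac92,0)$. By (5.1), the solutions with this spectrum form a projective variety of dimension $1-20+45=26$, of which Palev's solution is one point. The two tilings are

$$
\text{even:}\ \ \big[0,\tfrac32\big],\ \big[\tfrac32,5\big],\ \big[5,\tfrac{17}2\big],\ \big[\tfrac{17}2,12\big],\qquad
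\text{odd:}\ \ \big[0,\tfrac52\big],\ \big[\tfrac52,5\big],\ \big[5,\tfrac{15}2\big],\ \big[\tfrac{15}2,12\big],
$$

with one break, at $5$. Number the tiles $0,\dots,7$ by level, and from left to right within a level. For $0<\eta<5$ we obtain the irreducible solution

$$
\begin{aligned}
&a_1^+|0\rangle=\sqrt3\,|1\rangle,&&a_1^+|1\rangle=\sqrt2\,|4\rangle,&&a_1^+|5\rangle=\sqrt2\,|7\rangle,\\
&a_2^+|2\rangle=\sqrt{5-\eta}\,|4\rangle,&&a_2^+|3\rangle=\sqrt{5-\eta}\,|5\rangle,&&a_2^+|6\rangle=\sqrt7\,|7\rangle,\\
&a_3^+|2\rangle=\sqrt\eta\,|5\rangle,&&a_3^+|3\rangle=\sqrt\eta\,|4\rangle,
\end{aligned}
$$

where all other actions of the $a_j^+$ are zero.

Finally let $K=\mathrm{SO}(3)$, and let $d$ be the character of the canonical oscillator $L_3(1)$. The vertices are the pairs $(k,\ell)$ of a level and an angular momentum $\ell=k,k-2,\dots$. All $d_v=1$, and single edges join $(k,\ell)$ to $(k+1,\ell\pm1)$. The $A_e$ are complex numbers, and (2.1) involves only their absolute values.

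Multiply the canonical $A_e$ on the edge $(1,1)\to(2,0)$ by a phase. The product of the $A_e$ around the cycle $(1,1),(2,0),(3,1),(2,2)$ is a non-zero unitary invariant, so different phases give inequivalent solutions. Now consider the operators

$$
\Lambda_i=-\frac{\mathrm i}2\sum_{j,l}\epsilon_{ijl}\{a_j^+,a_l^-\}.
$$

They preserve each level and form a vector operator, so they change $\ell$ by at most one. Since the values of $\ell$ within a level differ by even numbers, they preserve $\ell$. They therefore depend only on the $|A_e|^2$, and equal the canonical generators of rotations for every phase. Hence the equations of motion, the canonical spectrum and the classical formula for the angular momentum together still do not determine the commutation relations.

## A Kronecker representations

A *Kronecker representation* of dimension $(a,b)\ne(0,0)$ is an $n$-tuple of maps $A_j\colon\mathbb C^a\to\mathbb C^b$. Its *slope* is $a/b\in[0,\infty]$. It is *semistable* if no non-zero subrepresentation has larger slope, and *stable* if all proper non-zero ones have smaller slope. It is *generic* if all its subrepresentations have dimensions $\beta\hookrightarrow(a,b)$. This is a non-empty Zariski open condition.

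The following facts go back to Kac [10], and see [3] for a related treatment. We include short proofs in the form needed above.

**Lemma A.1.** *Let $n\geq2$ and $m\geq0$. There is a semistable representation of dimension $(f_{m+1},f_m)$. There is none with slope strictly between $\rho_{m+1}$ and $\rho_m$.*

*Proof.* For $a,b>0$, call a tuple *balanced* if $\sum_jA_j^*A_j=1$ and $\sum_jA_jA_j^*=a/b$. By Lemmas 4.2 and 5.1 and Proposition 4.3, a semistable representation of dimension $(a,b)$ exists if and only if a balanced one does.

Taking adjoints and rescaling replaces $(a,b)$ by $(b,a)$. A balanced tuple defines an isometry $\mathbb C^a\to(\mathbb C^b)^n$, so $a\le nb$. If $a<nb$, an isometry onto the orthogonal complement of its image has components $A'_j$ with $\sum_jA'_jA_j'^*=n-a/b$. This is a balanced tuple of dimension $(nb-a,b)$.

The dimensions $(1,0)$ and $(n,1)$ clearly occur. The two operations take $(a,b)$ to $(na-b,a)$, which proves the first claim. In the opposite order they take a slope $z<n$ to $1/(n-z)$. For $m\geq1$ this maps $(\rho_{m+1},\rho_m)$ onto $(\rho_m,\rho_{m-1})$. A slope in the $m$-th gap would thus lead, after $m$ steps, to a finite slope greater than $n$, which is impossible. ∎

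**Lemma A.2.** *Let $n\geq3$ and $x\in(1,\rho]\cup\{\rho_1,\rho_2,\dots\}$. Let $A$ be generic of dimension $(a,b)$, with $a\geq b$. If $a/b\le\rho$, then $A$ is stable. If $a/b\le x$, its non-zero subrepresentations have slope at most $x$. If $a/b\geq x$, its non-zero quotients have slope at least $x$. When $x\le\rho$, equality in either statement can hold only for $A$ itself.*

*Proof.* The number $\rho$ is irrational. Suppose first that $a/b<\rho$, so that $a/b+b/a<n$. Let $(r,s)$ be the dimension of a subrepresentation with $rb\geq sa$. Then $s\le\frac bar$ and $a-r\le\frac ab(b-s)$. By (4.3),

$$
0\le r(a-r)+s(b-s)-nr(b-s)\le r(b-s)\Big(\frac ab+\frac ba-n\Big).
$$

So $r=0$ or $s=b$, which means that $(r,s)$ is $(0,0)$ or $(a,b)$. Thus $A$ is stable, and all claims follow.

Suppose next that $a/b>\rho$, and choose $m\geq0$ with $\rho_{m+1}\le a/b\le\rho_m$. Since $f_{m+1}^2-f_mf_{m+2}=1$, the vector $(a,b)$ is a non-negative integer combination of $(f_{m+1},f_m)$ and $(f_{m+2},f_{m+1})$. Form the corresponding direct sum of representations from Lemma A.1. Its non-zero subrepresentations have slope at most $\rho_m$, and its non-zero quotients have slope at least $\rho_{m+1}$. The same then holds for the generic $A$.

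If $a/b\le x$, we can choose $m$ with $\rho_m\le x$. If $a/b\geq x$, we can choose it with $\rho_{m+1}\geq x$. When $x\le\rho$ only the second case arises, and $\rho_{m+1}>x$. ∎

## References

[1] Accardi L., Bożejko M., Interacting Fock spaces and Gaussianization of probability measures, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* **1** (1998), 663–670.

[2] Bisbo A.K., De Bie H., Van der Jeugt J., Representations of the Lie superalgebra $\mathfrak{osp}(1|2n)$ with polynomial bases, *SIGMA* **17** (2021), 031, arXiv:1912.06488.

[3] Bryan J., Reichstein Z., Van Raamsdonk M., Existence of locally maximally entangled quantum states via geometric invariant theory, arXiv:1708.01645.

[4] Casazza P.G., Fickus M., Mixon D.G., Wang Y., Zhou Z., Constructing tight fusion frames, *Appl. Comput. Harmon. Anal.* **30** (2011), 175–187.

[5] Chindris C., Derksen H., The capacity of quiver representations and Brascamp–Lieb constants, arXiv:1905.04783.

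[6] Franks C., Operator scaling with specified marginals, in Proceedings of the 50th ACM Symposium on Theory of Computing, 2018.

[7] Ganchev A.Ch., Palev T.D., A Lie superalgebraic interpretation of the para-Bose statistics, *J. Math. Phys.* **21** (1980), 797–799.

[8] Green H.S., A generalized method of field quantization, *Phys. Rev.* **90** (1953), 270–273.

[9] Gurvits L., Classical complexity and quantum entanglement, *J. Comput. System Sci.* **69** (2004), 448–484.

[10] Kac V.G., Infinite root systems, representations of graphs and invariant theory, *Invent. Math.* **56** (1980), 57–92.

[11] King A.D., Moduli of representations of finite-dimensional algebras, *Quart. J. Math. Oxford* **45** (1994), 515–530.

[12] King R.C., Palev T.D., Stoilova N.I., Van der Jeugt J., A non-commutative $n$-particle 3D Wigner quantum oscillator, arXiv:hep-th/0310016.

[13] Kruglyak S.A., Rabanovich V.I., Samoilenko Yu.S., On sums of projections, *Funct. Anal. Appl.* **36** (2002), 182–195.

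[14] Kruglyak S.A., Roiter A.V., Locally scalar representations of graphs in the category of Hilbert spaces, *Funct. Anal. Appl.* **39** (2005), 91–105, arXiv:math/0307163.

[15] Lievens S., Stoilova N.I., Van der Jeugt J., The paraboson Fock space and unitary irreducible representations of the Lie superalgebra $\mathfrak{osp}(1|2n)$, *Comm. Math. Phys.* **281** (2008), 805–826.

[16] Lievens S., Van der Jeugt J., Spectrum generating functions for non-canonical quantum oscillators, *J. Phys. A* **41** (2008), 355204.

[17] Palev T.D., Wigner approach to quantization. Noncanonical quantization of two particles interacting via a harmonic potential, *J. Math. Phys.* **23** (1982), 1778–1784.

[18] Palev T.D., Stoilova N.I., Wigner quantum systems (Lie superalgebraic approach), arXiv:hep-th/0111011.

[19] Regniers G., Van der Jeugt J., Wigner quantization of Hamiltonians describing harmonic oscillators coupled by a general interaction matrix, *SIGMA* **5** (2009), 106, arXiv:0909.3697.

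[20] Reineke M., Dimension expanders via quiver representations, arXiv:2202.07334.

[21] Schofield A., General representations of quivers, *Proc. London Math. Soc.* **65** (1992), 46–64.

[22] Stoilova N.I., Van der Jeugt J., Solutions of the compatibility conditions for a Wigner quantum oscillator, arXiv:math-ph/0506054.

[23] Weist T., Yusenko K., Unitarizable representations of quivers, arXiv:1012.5777.

[24] Wigner E.P., Do the equations of motion determine the quantum mechanical commutation relations?, *Phys. Rev.* **77** (1950), 711–712.
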